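\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Differential Transcendence of Roots]{Differential Transcendence of the Roots of the Partial Theta and Deformed Exponential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{lem*}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\begin{abstract}
  We prove that the leading root of the partial theta function
  $\sum_{n \geq 0} x^n y^{n(n-1)/2}$ satisfies no algebraic
  differential equation in $y$. The same holds for Sokal's
  three-variable Rogers--Ramanujan function and for a large class of
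  similar series. The roots of the deformed exponential function are
  differentially independent, and each has the unit circle as natural
  boundary. We also show that, for each of these roots, Sokal's
  strongest positivity conjecture holds for all but finitely many
  coefficients. The main tool is a nonlinear gap theorem.
\end{abstract}

\maketitle

\section{Introduction}

By Jacobi's triple product identity, the roots of the theta function
$\sum_{n \in \mathbb{Z}} x^n y^{n(n-1)/2}$ are the monomials $x =
-y^k$. If the sum is restricted to $n \geq 0$, and possibly given
weights $\alpha_n$, then the roots become complicated series in $y$.
Sokal has studied these series at length \cite{Sokal:lectures, Sokal},
in particular for the \emph{partial theta function}, where $\alpha_n =
1$, and the \emph{deformed exponential function}, where $\alpha_n =
1/n!$. The first root of the partial theta function counts trees
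enriched by stack polyominoes \cite{Prellberg}, and the first root of
the deformed exponential governs the growth of weighted counts of
connected graphs.

No closed form is known for these roots and, as far as we know, it has
not been decided whether they satisfy any algebraic differential
equation. There are two reasons to think that they might. They move
according to an infinite Calogero--Moser system
\cite{Sokal:lectures}, and each coefficient in the large-$k$ expansion
of the $k$th root of the deformed exponential is a polynomial in
Eisenstein series \cite{Wang--Zhang}. We show that they do not.
Theorem~\ref{thm:leading} below gives the differential transcendence
of the leading root for a large class of weights, and
Theorem~\ref{thm:independence} says that there is no differential
relation at all among the roots of the deformed exponential.
Theorem~\ref{thm:asymptotics} gives the asymptotics of the Taylor
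coefficients of these roots and of their reciprocals.

Our proofs are based on analytic continuation. The roots are defined
near $y=0$, but they lie on a single global curve, so a differential
equation satisfied by a root can be tested anywhere on its component
of that curve. We fix notation and state our results in
Section~\ref{sec:roots}. In Section~\ref{sec:ac} we continue the
leading root to a branch which is smooth up to an arc of the circle
$|y|=1$. In Section~\ref{sec:relations} we show that, on such an arc,
the $n$th term of the series contributes an oscillation to the root
which no analytic relation can cancel.
Theorems~\ref{thm:leading} and~\ref{thm:independence} are proved at
the end of that Section. Section~\ref{sec:airy} treats the point
$y=1$.

The closest earlier work is that of Xie and Zhang \cite{Xie--Zhang}.
They proved Sokal's conjectures that the roots of the deformed
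exponential are simple, are separated in modulus and, once normalized,
have positive Taylor coefficients. They also showed that these
coefficients converge, with square-summable error. We use their
results for Theorems~\ref{thm:independence} and~\ref{thm:asymptotics},
but not for Theorem~\ref{thm:leading}. Sokal's stronger conjecture, on
the coefficients of the reciprocals of the roots, was checked in many
cases by Sokal and by Kuznetsov \cite{Kuznetsov} and then disproved by
Tserkovny and Bushuev (see \cite[Section~1.1]{Xie--Zhang}). The zeros
of the Airy function are known to appear as $y \to 1$ along the real
axis \cite{RRW, DPRRW}. Our Proposition~\ref{pro:gap} is a nonlinear
relative of Fabry's gap theorem. Gap theorems for algebraic
differential equations, such as that of Lipshitz and Rubel
\cite{Lipshitz--Rubel}, do not apply here, because the roots
themselves are not lacunary series.

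\section{The Series and Their Roots}
\label{sec:roots}

Write $\DD$ for the open unit disc and set $\lambda_n = n(n-1)/2$. We
call a series
\[
f(x,y) = \sum_{n \geq 0} \alpha_n x^n y^{\lambda_n}, \qquad \alpha_n \in \CC,
\]
\emph{admissible} if $\alpha_0 = \alpha_1 = 1$, $\alpha_n \neq 0$ for
large $n$, and
\[
\alpha_{n+1}/\alpha_n \sim c\, n^{-p} \qquad \text{as $n \to \infty$}
\]
for some $c \in \CC^\times$ and $p \geq 0$. Set $r = 1/|c|$ if $p=0$
and $r = \infty$ if $p>0$. Then $f$ is holomorphic on $\CC \times
\DD$, and all its partial derivatives extend continuously to
$\{|x|<r\} \times \overline{\DD}$. In particular, a simple root with
$|x|<r$ is a smooth function of $y$ up to the unit circle. Termwise
differentiation gives the heat equation
\begin{equation}
  \label{eq:heat}
  2y\, \partial_y f = x^2\, \partial_x^2 f.
\end{equation}
As $f(x,0) = 1+x$, there is a unique germ $\xi(y) = 1 + O(y)$ with
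$f(-\xi(y),y)=0$. Following Sokal, we call $-\xi$ the \emph{leading
  root} of $f$.

Our main example is the three-variable Rogers--Ramanujan function
\cite{Sokal}
\[
R(x,y,q) = \sum_{n \geq 0}
\frac{x^n y^{\lambda_n}}{(1+q)(1+q+q^2)\cdots(1+q+\cdots+q^{n-1})},
\qquad q>-1.
\]
For $|q|<1$ it is admissible with $p=0$ and $r = 1/(1-q)$. The case
$q=0$ is the partial theta function, for which
\[
\xi(y) = 1 + y + 2y^2 + 4y^3 + 9y^4 + 21y^5 + 52y^6 + \cdots.
\]
The case $q=1$ is the deformed exponential $F(x,y)$, which is
admissible with $p=1$.

We will need the following facts about $F$, which are Theorem~1.1 and
Proposition~2.1 in \cite{Xie--Zhang}. There are nowhere-vanishing
continuous functions $X_1, X_2, \ldots$ on $\overline{\DD} \setminus
\{1\}$, holomorphic on $\DD$ and with $X_k(0)=1$, such that for
$0<|y|\leq 1$, $y \neq 1$, the roots of $F(\cdot,y)$ are
\[
x_k(y) = -k y^{1-k} X_k(y), \qquad k \geq 1.
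\]
These roots are simple and satisfy
\begin{equation}
  \label{eq:separation}
  |x_k(y)| < |y|\,|x_{k+1}(y)|.
\end{equation}
Furthermore, for fixed $k$,
\begin{equation}
  \label{eq:XZ}
  ek(1-y)X_k(y) = 1 + O\big(|1-y|^{2/3}\big)
  \qquad \text{as $y \to 1$ with $|y|=1$.}
\end{equation}

A family of functions of $y$ is \emph{differentially independent} if
its members and all their derivatives are algebraically independent
over $\CC(y)$. A single function with this property is
\emph{differentially transcendental}.

\begin{thm} \label{thm:leading}
  Let $f$ be an admissible series with $r \geq 1$, or let $f =
  R(\cdot,\cdot,q)$ with $q>-1$. Then the leading root of $f$ is
  differentially transcendental.
\end{thm}

\begin{thm} \label{thm:independence}
  The functions $X_1, X_2, \ldots$ are differentially independent, and
  each of them has the unit circle as natural boundary.
\end{thm}

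Differential independence is unaffected by a differentially algebraic
extension of the ground field. So both independence statements remain
true if we allow modular forms, Eisenstein series, or hypergeometric
functions as coefficients in the equations.

Now write
\begin{align*}
  X_k(y) = 1 + \sum_{n \geq 1} a_{k,n} y^n, &&
  \frac{1}{X_k(y)} = 1 - \sum_{n \geq 1} \widehat{a}_{k,n} y^n.
\end{align*}
Sokal's strongest conjecture \cite[Conjecture~3]{Kuznetsov} was that
$\widehat{a}_{k,n} \geq 0$ for all $k$ and $n$. It fails for $(k,n) =
(64,840)$. Let $0 < \sigma_1 < \sigma_2 < \cdots$ be the zeros of $s
\mapsto \Ai(-2^{1/3}s)$.

\begin{thm} \label{thm:asymptotics}
  For fixed $k$, both $a_{k,n}$ and $\widehat{a}_{k,n}$ have complete
  asymptotic expansions in powers of $n^{-1/3}$. These begin
  \begin{align*}
    a_{k,n} &= \frac{1}{ek} + \frac{\sigma_k}{ek\,\Gamma(1/3)}\, n^{-2/3}
    + O\big(n^{-4/3}\big), \\
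    \widehat{a}_{k,n} &= \frac{10\, ek\, \sigma_k}{9\, \Gamma(1/3)}\, n^{-8/3}
    + O\big(n^{-10/3}\big).
  \end{align*}
\end{thm}

\begin{cor*}
  For each $k$ we have $\widehat{a}_{k,n}>0$ for all but finitely many
  $n$.
\end{cor*}

\begin{rem*}
  We do not bound the exceptional $n$ explicitly. In particular we do
  not decide whether $\widehat{a}_{1,n} \geq 0$ for every $n$.
\end{rem*}

\section{Analytic Continuation to the Unit Circle}
\label{sec:ac}

Let $f$ be admissible. The point $(-1,0)$ is a smooth point of the
curve $\{f=0\} \subset \CC \times \DD$. Let $Z$ be the irreducible
component which contains it. Note that $x \neq 0$ on $Z$, because
$f(0,y)=1$.

\begin{lem*}
  Suppose that, near a point $(x_*,y_*) \in \CC \times \DD$, $f$ is a
  unit times $\prod_{i=1}^\mu (x - s_i(y))$, where the $s_i$ are
  holomorphic and $s_i(y_*) = x_*$. Then $\mu \leq 1$.
\end{lem*}

\begin{proof}
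  Suppose that $\mu \geq 2$, and restrict \eqref{eq:heat} to the line
  $y=y_*$. The left-hand side vanishes at $x_*$ to order at least
  $\mu-1$. As $x_* \neq 0$, the right-hand side vanishes there to
  order exactly $\mu-2$.
\end{proof}

\begin{pro} \label{pro:ac}
  Suppose that $r \geq 1$, or that $f = R(\cdot,\cdot,q)$ with
  $-1<q<0$. Then there exist a point $y_1$ with $|y_1|=1$, a
  neighbourhood $N_1$ of $y_1$ in $\overline{\DD}$, and a smooth
  function $x(y)$ on $N_1$ such that $x(y)$ is a simple root of
  $f(\cdot,y)$, $|x(y)|<r$, and $(x(y),y) \in Z$ for $y \in N_1 \cap
  \DD$.
\end{pro}

\begin{proof}
  We first find a point of $Z$ with $|x| \leq r$. If $r \geq 1$ we can
  take $(-1,0)$. So let $f = R(\cdot,\cdot,q)$ with $-1<q<0$. Euler's
  identity gives
  \[
  f(x,q) = \prod_{j \geq 0} \big(1 + q^j x/r\big).
  \]
  Laguerre's theorem \cite[Chapter~VIII]{Levin} says that if a real
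  entire function of order less than $1$ has only real roots, and its
  $n$th Taylor coefficient is multiplied by $w^{\lambda_n}$ with
  $0<w\leq 1$, then the result has only real roots. Thus $f(\cdot,y)$
  has only real roots for $y \in [q,0]$. It has a negative root,
  because it has order zero and $\alpha_1>0$. By Hurwitz's theorem its
  largest negative root is continuous on $[q,0]$; this root is $-1$ at
  $y=0$ and $-r$ at $y=q$.

  The roots are simple at $y=0$ and $y=q$. At a point of $(q,0)$, all
  their Puiseux branches are real for real $y$ on both sides, and so
  contain no fractional powers. The Lemma shows that the roots are
  simple there too. Hence $(-r,q) \in Z$.

  The function $x$ is not constant on $Z$, because $f(-1,y) = \sum_{n
    \geq 2} (-1)^n \alpha_n y^{\lambda_n}$ is not identically zero. It
  is therefore an open map on the normalization of $Z$, and so $Z \cap
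  \{|x| \leq r'\}$ is non-empty for some $r'<r$. If this set were
  compact then $|x|$ would attain a positive minimum on $Z$,
  contradicting openness. Thus it has a limit point $(x_*,y_*)$ with
  $|y_*|=1$.

  Choose a disc $V$ centred at $x_*$, with $\overline{V} \subset
  \{|x|<r\}$, such that $f(\cdot,y_*)$ has no root on $\partial V$.
  Then choose $N = \{y \in \overline{\DD} : |y-y_*|<\delta\}$ such that
  $f$ has no zero on $\partial V \times N$. The roots of $f(\cdot,y)$
  in $V$ are those of a monic polynomial whose coefficients are
  continuous on $N$ and holomorphic on $N \cap \DD$. By the Lemma,
  applied at a general point, the discriminant of this polynomial is
  not identically zero. It therefore does not vanish identically on
  the arc $N \cap \partial \DD$. Let $y_1$ be a point of this arc where
  it is non-zero.

  Over a small neighbourhood $N_1$ of $y_1$ the roots in $V$ form
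  finitely many disjoint smooth graphs. The set $Z \cap (V \times N)$
  is non-empty, and its projection to $N \cap \DD$ is proper and open,
  hence surjective. So $Z$ meets one of the graphs, and contains the
  part of that graph which lies over $N_1 \cap \DD$.
\end{proof}

\section{Relations Among the Roots}
\label{sec:relations}

In this Section we set $y = e^{it}$, and write $f(x,t)$ for
$f(x,e^{it})$.

\subsection{A Nonlinear Gap Theorem}

\begin{pro} \label{pro:gap}
  Let $f$ be admissible, let $I \subset \RR$ be an open interval, and
  let $x_1(t),\ldots,x_K(t)$ be smooth functions on $I$ which are
  simple roots of $f(\cdot,t)$ and satisfy
  \[
  |x_1(t)| < \cdots < |x_K(t)| < r.
  \]
  Let $A$ be a finite set of pairs $(k,j)$ with $1 \leq k \leq K$ and
  $j \geq 0$, and let $\mathbf{x}(t) = \big(x_k^{(j)}(t)\big)_{(k,j)
    \in A}$. Suppose that $\Phi(t,\mathbf{w})$ is holomorphic on a
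  polydisc which contains $(t,\mathbf{x}(t))$ for all $t \in I$, and
  that $\Phi(t,\mathbf{x}(t)) = 0$ on $I$. Then $\Phi=0$.
\end{pro}

\begin{proof}
  Call such a function $\Phi$ a \emph{relation}. We use induction on
  $|A|$; the case $A = \varnothing$ is clear. After discarding unused
  roots we may assume that the lexicographically largest element of
  $A$ is $(K,J)$. Write $\Phi_{k,j} = \partial \Phi/\partial w_{k,j}$.

  It suffices to show that if $\Phi$ is a relation then so is
  $\Phi_{K,J}$. For then every $w_{K,J}$-derivative of $\Phi$ is a
  relation, so $\Phi$ remains a relation when $w_{K,J}$ is frozen at
  any value, and the inductive hypothesis gives $\Phi=0$. Thus we fix
  $t_0 \in I$, set
  \[
  \beta(t) = \frac{\Phi_{K,J}(t,\mathbf{x}(t))}{\partial_x f(x_K(t),t)},
  \]
  and show that $\beta(t_0)=0$.

  \medskip
  \noindent \emph{Step 1: truncation.}
  Let $\Lambda_l = \log(r/|x_K(t_0)|)$ if $p=0$, and $\Lambda_l = p
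  \log l$ if $p>0$. By admissibility there are a closed disc $U \subset
  \{0<|x|<r\}$ centred at $x_K(t_0)$ and an integer $l_0 \geq 3$ such
  that
  \begin{equation}
    \label{eq:size}
    \left|\frac{\alpha_{l+1}\,x}{\alpha_l}\right| \text{ and }
    \big|\alpha_l x^l\big|^{1/l}
    \text{ lie between $e^{-1.01 \Lambda_l}$ and $e^{-0.99 \Lambda_l}$}
  \end{equation}
  for $x \in U$ and $l \geq l_0$. The upper bounds hold whenever $|x|
  \leq r' := \max_U |x|$. Choose $\rho>0$ such that $I_0 =
  [t_0-\rho,t_0+\rho]$ lies in $I$ and $x_K(I_0)$ lies in the interior
  of $U$. For a large integer $n$, set
  \begin{align*}
    m = \left\lceil \frac{4n}{5} \right\rceil, &&
    h = \frac{9 \Lambda_n}{4n}, &&
    S_n = \{t \in \CC : \Re t \in I_0,\ |\Im t| \leq h\}.
  \end{align*}
  Write $f = f_n + g_n$, where $f_n$ is the sum of the terms $\alpha_l
  x^l e^{i \lambda_l t}$ with $l<m$. All limits below are as $n \to
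  \infty$, and implied constants are independent of $n$, $l$, and $t$.

  Since $l/\Lambda_l$ is increasing for $l \geq 3$ and
  $\Lambda_m/\Lambda_n \to 1$, we have
  \[
  \lambda_l h \leq \frac{9}{8} \cdot \frac{m \Lambda_n}{n \Lambda_m}\, l \Lambda_l
  = \big(0.9 + o(1)\big)\, l \Lambda_l, \qquad l_0 \leq l < m.
  \]
  So for $|x| \leq r'$ and $t \in S_n$ the corresponding terms of $f_n$
  are bounded by $e^{-l\Lambda_l/20}$. Also $h \to 0$. By dominated
  convergence, every partial derivative $\partial$ of any order
  satisfies
  \[
  (\partial f_n)(x,t) - (\partial f)(x,\Re t) \to 0
  \qquad \text{uniformly for $|x| \leq r'$, $t \in S_n$.}
  \]
  Rouch\'e's theorem now gives, for large $n$, holomorphic functions
  $z_k(t)$ on $S_n$ with $f_n(z_k(t),t)=0$ and $z_k(t) - x_k(\Re t) \to
  0$ uniformly. Implicit differentiation gives, for every $j$,
  \begin{equation}
    \label{eq:jets}
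    z_k^{(j)}(t) - x_k^{(j)}(\Re t) \to 0 \qquad \text{uniformly on $S_n$.}
  \end{equation}
  Set $B_k(t) = \partial_x f_n(z_k(t),t)$. The functions $z_k^{\pm 1}$,
  $B_k^{\pm 1}$, and each of their derivatives are bounded on $S_n$
  uniformly in $n$. Moreover $z_K(S_n) \subset U$, and there is a
  constant $\vartheta<1$ such that $|z_k| \leq \vartheta |z_K|$ on $S_n$
  for $k<K$. Define $\mathbf{z}(t)$ in the same way as $\mathbf{x}(t)$.
  Then $\Phi(t,\mathbf{z}(t))$ is holomorphic and uniformly bounded on
  $S_n$.

  \medskip
  \noindent \emph{Step 2: linearization.}
  Let $E = e^{-3n\Lambda_n/4}$. By \eqref{eq:size}, $g_n$ and each of
  its partial derivatives is $O(E)$ for $|x| \leq r'$ and $t$ real. On
  $I_0$ we have
  \[
  0 = (x_k - z_k) \int_0^1 \partial_x f_n\big(z_k + a(x_k-z_k),t\big)\, da
  + g_n(x_k,t).
  \]
  The integral is bounded away from zero, and each of its
  $t$-derivatives is bounded. Hence $x_k - z_k = O(E)$ in $C^j(I_0)$
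  for every $j$. Substituting this back gives
  \[
  x_k - z_k = -\frac{g_n(z_k,t)}{B_k} + O(E^2)
  \qquad \text{in $C^j(I_0)$, for every $j$.}
  \]
  Let $\tau_{k,l}(t) = \alpha_l\, z_k(t)^l e^{i\lambda_l t}$. Taylor's
  theorem, applied to $\Phi(t,\mathbf{x}(t))=0$, yields
  \begin{equation}
    \label{eq:linear}
    \Phi(t,\mathbf{z}(t)) =
    \sum_{k=1}^K \sum_{l \geq m} b_{k,l}(t)\, \tau_{k,l}(t) + O(E^2),
    \qquad t \in I_0,
  \end{equation}
  where
  \[
  b_{k,l} = \sum_{j : (k,j) \in A} \Phi_{k,j}(t,\mathbf{z}(t))\;
  \tau_{k,l}^{-1}\, \frac{d^j}{dt^j} \left(\frac{\tau_{k,l}}{B_k}\right).
  \]
  The $b_{k,l}$ are holomorphic on $S_n$. The logarithmic derivative of
  $\tau_{k,l}$ is $i\lambda_l + l z_k'/z_k$, so
  \[
  \tau_{k,l}^{-1}\, \frac{d^j}{dt^j} \left(\frac{\tau_{k,l}}{B_k}\right)
  = (i\lambda_l)^j \left( \frac{1}{B_k} + O(1/l) \right).
  \]
  Together with \eqref{eq:jets}, this shows that for some constant $M$
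  \begin{equation}
    \label{eq:b}
    b_{k,l} = O(l^M)
    \qquad \text{and} \qquad
    b_{K,l} = (i\lambda_l)^J \big(\beta(\Re t) + o(1)\big),
  \end{equation}
  uniformly for $l \geq m$ and $t \in S_n$.

  \medskip
  \noindent \emph{Step 3: isolating one term.}
  We localize with a Gaussian, as in the Fourier--Bros--Iagolnitzer
  transform. For a continuous function $u$ on $I_0$, set
  \[
  \langle u \rangle = \int_{I_0}
  \frac{u(t)}{(i\lambda_n)^J\, \tau_{K,n}(t)}\, W(t)\, dt,
  \qquad
  W(t) = \frac{n^{3/4}}{\sqrt{\pi}}\, e^{-n^{3/2}(t-t_0)^2}.
  \]
  We apply $\langle \cdot \rangle$ to each part of \eqref{eq:linear}.
  On $I_0$ we have $|\tau_{K,n}| \geq e^{-1.01 n \Lambda_n}$, so the
  error $O(E^2)$ contributes $o(1)$.

  For $u = \Phi(t,\mathbf{z}(t))$, and for $u = b_{k,l}\tau_{k,l}$ with
  $l<n$, we move the contour to the lower edge $I_0 - ih$ of $S_n$. As
  $n^{3/2}h^2 \to 0$, the integral of $|W|$ along this edge is bounded.
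  On the vertical sides $W = O\big(n^{3/4} e^{-\rho^2 n^{3/2}}\big)$
  and the other factors are at most $e^{O(n \log n)}$, so these sides
  contribute $O(e^{-n\Lambda_n})$. On the lower edge
  \[
  |\tau_{K,n}| \geq \exp\big(\lambda_n h - 1.01\, n \Lambda_n\big)
  \geq e^{n\Lambda_n/10},
  \]
  and therefore $\langle \Phi(t,\mathbf{z}(t)) \rangle \to 0$. It
  follows that
  \begin{equation}
    \label{eq:sum}
    \sum_{k=1}^K \sum_{l \geq m} \langle b_{k,l} \tau_{k,l} \rangle \to 0.
  \end{equation}

  Since $\lambda_{l+1}-\lambda_l = l$ and $mh \geq 1.8 \Lambda_n$, the
  bounds \eqref{eq:size} give
  \begin{align*}
    |\tau_{K,l+1}/\tau_{K,l}| &\geq e^{\Lambda_n/2}
    && \text{on $I_0 - ih$, for $m \leq l<n$,} \\
    |\tau_{K,l+1}/\tau_{K,l}| &\leq e^{-\Lambda_n/2}
    && \text{on $I_0$, for $l \geq n$.}
  \end{align*}
  So on the contour which we use for the index $l$ we have
  $|\tau_{K,l}/\tau_{K,n}| \leq e^{-|l-n|\Lambda_n/2}$. For $k<K$ we
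  gain a further factor $\vartheta^l$, and by \eqref{eq:b} the terms
  with $k<K$ contribute $o(1)$ in total to \eqref{eq:sum}. For $k=K$
  and $l = n+d$ we get
  \begin{equation}
    \label{eq:dominated}
    \langle b_{K,l} \tau_{K,l} \rangle =
    O\big( (1+|d|)^{2J} e^{-|d|\Lambda_n/2} \big).
  \end{equation}

  We claim that the left-hand side of \eqref{eq:dominated} tends to
  zero for each fixed $d \neq 0$. This is clear if $p>0$, as then
  $\Lambda_n \to \infty$. If $p=0$ then the integrand on $I_0$ is
  \[
  \Big( \beta(t) \big(c\, x_K(t)\big)^d + o(1) \Big)\, e^{i\omega t}\, W(t),
  \qquad \omega = \lambda_{n+d} - \lambda_n \sim dn.
  \]
  Since $W$ is an approximate identity, we may replace the first factor
  by the constant $\beta(t_0)(c\, x_K(t_0))^d$, and $I_0$ by $\RR$, at
  the cost of $o(1)$. The claim follows because
  \[
  \left| \int_\RR e^{i\omega t}\, W(t)\, dt \right|
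  = \exp\left(-\frac{\omega^2}{4n^{3/2}}\right) \to 0.
  \]

  As $\Lambda_n$ is bounded below by a positive constant,
  \eqref{eq:dominated} and dominated convergence show that the terms
  with $d \neq 0$ contribute $o(1)$ in total. The only remaining term
  in \eqref{eq:sum} is $\langle b_{K,n}\tau_{K,n} \rangle$, which tends
  to $\beta(t_0)$ by \eqref{eq:b}. Hence $\beta(t_0)=0$.
\end{proof}

\subsection{The Proofs of Theorems \ref{thm:leading} and \ref{thm:independence}}

We have $R(x,y,q) = R(x,y/q,1/q)$, and rescaling $y$ preserves
differential transcendence, so the case $q>1$ of
Theorem~\ref{thm:leading} follows from the case $0<q<1$. In all other
cases Proposition~\ref{pro:ac} applies. Suppose that the leading root
satisfies
\[
P\left(y, x, \frac{dx}{dy}, \ldots, \frac{d^J x}{dy^J}\right) = 0
\]
for a polynomial $P$. The left-hand side is a meromorphic function on
the normalization of $Z$, which is connected, so it vanishes
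identically. The branch $x(y)$ from Proposition~\ref{pro:ac} therefore
satisfies the same equation on $N_1 \cap \DD$ and, by continuity, on
an arc of the unit circle. Derivatives with respect to $y$ and to $t$
are related by an invertible linear transformation which is
holomorphic in $t$. Proposition~\ref{pro:gap} with $K=1$ thus gives
$P=0$. This proves Theorem~\ref{thm:leading}.

Now take $f = F$. By \eqref{eq:separation}, Proposition~\ref{pro:gap}
applies to $x_1(e^{it}), \ldots, x_K(e^{it})$ for every $K$ and every
open interval $I \subset (0,2\pi)$. As before, this rules out any
polynomial differential relation among the $x_k$, and hence among the
$X_k$. If $X_k$ continued holomorphically across an arc of the circle
then $x_k(e^{it})$ would agree on some such interval with a
holomorphic function $g(t)$, and $\Phi = w_{k,0} - g(t)$ would be a
non-zero relation. This proves Theorem~\ref{thm:independence}. \hfill
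$\Box$

\begin{rem*}
  The proof shows where the one-sided series differ from the theta
  function. When $|y|=1$ the two-sided series converges for no $x$,
  whereas an admissible series converges for $|x|<r$, and the minimum
  principle forces the continuation of the leading root to reach the
  circle inside that region.
\end{rem*}

\section{The Deformed Exponential Near $y=1$}
\label{sec:airy}

Each $X_k$ is smooth on $\overline{\DD} \setminus \{1\}$, so in spite
of the natural boundary the asymptotics of its coefficients come from
the single point $y=1$. There two saddle points coalesce, as in
\cite{CFU, RRW}. We need an expansion which is uniform up to the unit
circle and can be differentiated.

\subsection{From $F$ to the Airy Function}

Write
\[
y = e^{-\epsilon}, \qquad \epsilon = \eta^3, \qquad
\eta = \varrho\, e^{i\theta/3}, \qquad
\varrho \geq 0, \quad |\theta| \leq \pi/2.
\]

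\begin{pro} \label{pro:airy}
  For each $k$ there exist $\varrho_0>0$ and a smooth function $s_k$ on
  $[0,\varrho_0] \times [-\pi/2,\pi/2]$ such that, for $\varrho>0$,
  \[
  X_k(y) = \frac{e^{-(k-1/2)\epsilon}}{ek\,\epsilon}
  \big(1 + \eta^2 s_k(\varrho,\theta)\big).
  \]
  The Taylor series of $s_k$ at $\varrho=0$ is a power series in $\eta$
  with constant coefficients, and its constant term is $\sigma_k$.
\end{pro}

\begin{proof}
  Let
  \[
  \varphi(v) = 1 - v + \frac{v^2}{2} - e^{-v} = v^3 \psi(v),
  \qquad
  \psi(v) = \frac{1}{2}\int_0^1 (1-a)^2 e^{-av}\, da,
  \]
  and let $\chi(v) = \int_0^1 e^{-av}\, da$. The functions $\psi$,
  $\chi$, and each of their derivatives are bounded for $\Re v \geq 0$.
  Set $\gamma_\pm = 3\pi/8 \pm \theta/4$, so that $\pi/4 \leq
  \gamma_\pm \leq \pi/2$. Let $C_\theta$ be the contour which comes in
  to $0$ along the ray $\arg v = -\gamma_-$ and leaves along the ray
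  $\arg v = \gamma_+$. We claim that there is a constant $\kappa>0$,
  independent of $\theta$, with
  \begin{equation}
    \label{eq:descent}
    \Re\big(e^{-i\theta}\varphi(v)\big) \leq -\kappa \min\big(|v|^3,|v|\big),
    \qquad v \in C_\theta.
  \end{equation}

  By symmetry we need only consider the upper ray. The integral over
  $[0,1]$ of $\sin(ab)$, $b>0$, against a non-negative strictly
  decreasing function of $a$ is positive. Since
  \[
  v\psi(v) = \frac{1}{2} - \int_0^1 (1-a) e^{-av}\, da,
  \]
  it follows that $\Im \psi(v) < 0 < \Im (v\psi(v))$ for $v \neq 0$ on
  this ray. Hence $-\gamma_+ < \arg \psi(v) < 0$, and
  \[
  \frac{\pi}{2} \leq 2\gamma_+ - \theta
  < \arg\big(e^{-i\theta}\varphi(v)\big)
  < 3\gamma_+ - \theta \leq \frac{5\pi}{4}.
  \]
  This gives \eqref{eq:descent} for $|v|$ in any compact subset of
  $(0,\infty)$. For small $|v|$ it holds because $\varphi(v) \sim
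  v^3/6$ and $\pi \leq 3\gamma_+ - \theta \leq 5\pi/4$. For large $|v|$
  the left-hand side of \eqref{eq:descent} is
  \[
  \frac{|v|^2}{2} \cos\left(\frac{3\pi}{4} - \frac{\theta}{2}\right)
  - |v| \cos\left(\frac{3\pi}{8} - \frac{3\theta}{4}\right) + O(1).
  \]
  If $\theta \leq 0$ then the first cosine is at most $-1/\sqrt{2}$. If
  $\theta \geq 0$ then the first cosine is non-positive and the second
  is at least $\cos(3\pi/8)$. This proves \eqref{eq:descent}.

  For $\varrho>0$ and $|\theta|<\pi/2$ we have the Gaussian integral
  \[
  \int_{C_\theta} \exp\left(\frac{(v-1)^2}{2\epsilon} - n(v-1)\right) dv
  = i\sqrt{2\pi\epsilon}\; e^{-\epsilon n^2/2}.
  \]
  Multiply by $(x e^{\epsilon/2})^n/n!$ and sum over $n$; this is
  justified because $e^{-v}$ is bounded on $C_\theta$. Then substitute
  \begin{equation}
    \label{eq:xtos}
    x = -\frac{e^{-\epsilon/2}}{e\,\epsilon}\big(1+\eta^2 s\big),
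    \qquad v = \eta u.
  \end{equation}
  The result is
  \begin{equation}
    \label{eq:FtoG}
    F(x,y) = \frac{\eta\, e^{-1/(2\epsilon) - s/\eta}}{i\sqrt{2\pi\epsilon}}\;
    G(s,\varrho,\theta),
  \end{equation}
  where
  \[
  G(s,\varrho,\theta) = \int_{e^{-i\theta/3} C_\theta}
  \exp\big(u^3 \psi(\eta u) + s u\, \chi(\eta u)\big)\, du.
  \]

  Fix $S>0$, different from all the $\sigma_j$. For $|s| \leq S$,
  \eqref{eq:descent} shows that the real part of the exponent is at
  most
  \[
  -\kappa \min\big(|u|^3, |u|/\varrho^2\big) + S|u|.
  \]
  So for small $\varrho$ the integrand is $O(e^{-|u|})$. If we
  parametrize the two rays by $|u|$, then differentiating in $s$,
  $\varrho$, or $\theta$ only introduces factors of polynomial growth.
  Thus $G$ is holomorphic in $s$ and smooth up to $\varrho=0$ and
  $|\theta|=\pi/2$, and \eqref{eq:FtoG} holds for $|\theta|=\pi/2$ by
  continuity. At $\varrho=0$ we obtain Airy's integral
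  \[
  G(s,0,\theta) = \int e^{u^3/6 + su}\, du
  = 2^{4/3}\pi i\, \Ai\big({-2^{1/3}s}\big).
  \]

  The zeros of $\Ai$ are real and simple. So for small $\varrho$ the
  zeros of $G$ in $|s|<S$ are smooth functions $s_j(\varrho,\theta)$
  with $s_j(0,\theta) = \sigma_j$, one for each $\sigma_j<S$. By
  \eqref{eq:FtoG} they are holomorphic in $\eta$ for $\varrho>0$ and
  $|\theta|<\pi/2$. Hence $\partial_\theta s_j = \frac{i}{3}\varrho\,
  \partial_\varrho s_j$, and the coefficient of $\varrho^l$ in the
  Taylor series of $s_j$ is a constant multiple of $e^{il\theta/3}$.

  It remains to show that $s_k$ corresponds to $x_k$ under
  \eqref{eq:xtos}. Take $\theta = \pi/2$. By \eqref{eq:XZ} we can
  choose $S$ so large that $x_1,\ldots,x_k$ all correspond to points of
  $|s|<S$ when $\varrho$ is small. They are the $k$ roots of smallest
  modulus, by \eqref{eq:separation}, and
  \[
  |1+\eta^2 s_j| = 1 + \tfrac{1}{2}\sigma_j \varrho^2 + O(\varrho^3)
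  \]
  increases with $j$. So $s_k$ corresponds to $x_k$ when $\theta =
  \pi/2$. As the roots are simple and continuous, the same is true for
  all $\theta$.
\end{proof}

\subsection{The Proof of Theorem \ref{thm:asymptotics}}

We have $\epsilon = (1-y)(1+O(1-y))$, where the second factor is
holomorphic at $y=1$. Proposition~\ref{pro:airy} therefore gives
asymptotic expansions
\begin{align*}
  ek\, X_k(y) &\sim (1-y)^{-1} + \sigma_k (1-y)^{-1/3}
  + \sum_{j \geq 0} c_j (1-y)^{j/3}, \\
  \frac{1}{ek\, X_k(y)} &\sim (1-y) - \sigma_k (1-y)^{5/3}
  + \sum_{j \geq 6} c_j' (1-y)^{j/3}
\end{align*}
as $y \to 1$ in $\overline{\DD}$. These can be differentiated any
number of times, because $s_k$ is smooth. Given $N$, subtract from
$X_k$ or $1/X_k$ enough terms of its expansion. The remainder is
holomorphic on $\DD$ and of class $C^N$ on $\overline{\DD}$, so its
$n$th Taylor coefficient is $O(n^{-N})$. We may thus extract
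coefficients term by term.

If $\nu$ is a non-negative integer then $(1-y)^\nu$ contributes
nothing for large $n$. Otherwise its $n$th coefficient is
$n^{-\nu-1}/\Gamma(-\nu)$ times an asymptotic series in $1/n$ with
constant term $1$. The stated formulas follow from this and the
identity $\Gamma(-5/3) = \frac{9}{10}\Gamma(1/3)$. \hfill $\Box$

\end{document}
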